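# Sharp counterexamples to Hendry's conjecture, and cycle extendability of tough chordal graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple. A cycle C is *extendable* if some cycle consists of V(C) and exactly one more vertex. A graph is *cycle extendable* if all its non-Hamiltonian cycles are extendable. Hendry [8] conjectured that every Hamiltonian chordal graph is cycle extendable.

We write $P_r$ for the path on $r$ vertices. The *$r$-fan* is $P_{r+1}$ together with a universal vertex, and "$F$-free" refers to induced subgraphs. Let $c(G)$ be the number of components of $G$. A graph is *$\theta$-tough* if $|S|\ge\theta\,c(G-S)$ for every cutset $S$.

For $k\ge2$ and $t\ge1$, a **$(k,t)$-counterexample** is a $k$-connected Hamiltonian strongly chordal graph with a non-Hamiltonian cycle $C$ such that no cycle $C'$ satisfies
$$V(C)\subset V(C')\quad\text{and}\quad 1\le |V(C')|-|V(C)|\le t .$$

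### Previous results

Lafond and Seamone [10] disproved Hendry's conjecture. The main theorem of Rong, Li, Wang and Yang [12] states, in our notation, that $(k,t)$-counterexamples exist for every order $n\ge 2k+t+10$. Lafond, Seamone and Sherkati [11] independently obtained similar results. To my knowledge, the best results under further restrictions are the following.

* **Induced paths.** The conjecture holds for $P_5$-free graphs [10] and fails for $P_9$-free graphs [11]. The threshold, asked for in [10], was open.
* **Fans.** The conjecture holds for 3-fan-free graphs [7] and for two subclasses of 4-fan-free graphs [12]. Rong et al. ask whether it holds for all 4-fan-free graphs.
* **Toughness.** Sufficiently tough chordal graphs are Hamiltonian [3]. Every 10-tough chordal graph is Hamilton-connected [9], and a recent preprint [4] lowers 10 to 2. No toughness bound was known to force cycle extendability.

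### New results

**Theorem 1.** Let $k\ge2$ and $t\ge1$.

* **(a)** For every $n\ge(16k+18)(t+1)$ there is a $(k,t)$-counterexample of order $n$ that is both $P_6$-free and 4-fan-free.
* **(b)** For every $n\ge 2k+34(t+1)$ there is a $P_6$-free $(k,t)$-counterexample of order $n$.
* **(c)** For every $\varepsilon>0$ and all sufficiently large $n$, the graph in (a) can be chosen $(3/2-\varepsilon)$-tough. There is also a $(7/4-\varepsilon)$-tough $(k,t)$-counterexample of every sufficiently large order.

Both forbidden subgraphs in (a) are best possible. Combined with the positive results of [7, 10], part (a) settles the first two problems above.

**Corollary 2.** Hendry's conjecture holds for $P_r$-free graphs if and only if $r\le5$. It holds for $r$-fan-free graphs if and only if $r\le3$.

The gain over [12] is structural, and our smallest examples are larger than theirs. There is little room in the order: every $(k,t)$-counterexample has at least $2k+t+1$ vertices (see the remark after Lemma 7). In particular, the coefficient of $k$ in (b) is optimal.

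Our second theorem shows that the toughness in Theorem 1, unlike the connectivity, cannot be made arbitrarily large.

**Theorem 3.** Let $\tau\ge1$ be such that every $\tau$-tough chordal graph on at least three vertices is Hamilton-connected. Then every $(11\tau+20)$-tough chordal graph is cycle extendable.

By [9], **every 130-tough chordal graph is cycle extendable**. With the preprint [4], 42 suffices. By Theorem 1(c), no constant below $7/4$ suffices, even for Hamiltonian strongly chordal graphs.

Forcing edges by vertices of degree two is an idea from [10]. Raising connectivity with cliques joined to independent sets appears in [11, 12]. The auxiliary graphs used for part (c) follow the constructions of Chvátal [5] and of Bauer, Broersma and Veldman [1].

## 2. The basic construction

A vertex is *simple* if the closed neighbourhoods of its neighbours form a chain under inclusion. By Farber [6], a graph is strongly chordal if and only if its vertices can be deleted one at a time, each being simple when deleted. Equivalently, it has no induced sun and no induced cycle of length at least four. Hence adding a true twin, an isolated vertex or a universal vertex preserves strong chordality.

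A graph is *trivially perfect* if it can be built from single vertices by taking disjoint unions and adding universal vertices. In such a graph, adjacent vertices have nested closed neighbourhoods. So it is $P_4$-free. It is also strongly chordal, because in each induced subgraph a vertex of minimum degree is simple.

Let $Z\subseteq V(G)$ with $|Z|\ge m$. We say that $(G,Z)$ **has gap $m$** if, for every $Z'\subseteq Z$,
$$G-(Z\setminus Z')\text{ is Hamiltonian}\iff Z'=\emptyset\ \text{ or }\ |Z'|\ge m .$$
In that case $G$ is Hamiltonian, and a Hamiltonian cycle of $G-Z$ cannot be extended by between $1$ and $m-1$ vertices.

In the earlier examples with a large gap, the omitted vertices form a long induced path. Here they form a clique. The gap comes instead from $m$ switches that are forced to be all open or all closed.

Fix integers $q\ge m\ge2$.

**Cells.** A *cell* is a pair $(j,+)$ or $(j,-)$ with $1\le j\le m$. Each cell $e$ has an *owner* $\gamma(e)$, defined by
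$$\gamma(j,+)=j+1\ \ (j<m),\qquad \gamma(m,+)=1,$$
$$\gamma(j,-)=j-1\ \ (j>1),\qquad \gamma(1,-)=1 .$$
Every $j\in\{1,\dots,m\}$ owns at least one cell.

**The core.** Take a set $Z$ of $q$ vertices. For each cell $e$ take nine vertices $a_e,b_e,x_e,y_e,w_e,u_e,u'_e,v_e,v'_e$. Define the following sets:

* $U$ consists of all $u_e,u'_e,v_e,v'_e$, and $U'$ consists of all $u'_e,v'_e$;
* $W_j=\{w_{(j,-)},w_{(j,+)}\}$ and $W=\bigcup_jW_j$;
* $A_j=\{a_e,b_e:\gamma(e)=j\}$, called the $j$-th *switch*.

The core has exactly the following edges.

1. Every vertex of $U$ is adjacent to all other core vertices.
2. For every cell $e$, the set $W\cup Z\cup\{x_e,y_e\}$ is a clique.
3. $W_l$ is completely joined to $A_j$ whenever $l\le j$.
4. List the cells owned by $j$ as $e_1,\dots,e_p$. The vertices $b_{e_1},\dots,b_{e_p}$ form a clique, and $a_{e_i}$ is adjacent to $b_{e_h}$ whenever $h\le i$.

Considering $a_{e_1},a_{e_2},\dots$ in turn shows that the edges $a_eb_e$ form the only perfect matching of $A_j$.

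The core is trivially perfect. Indeed, $A_j$ is built by adding $a_{e_p},b_{e_p},\dots,a_{e_1},b_{e_1}$, alternately as isolated and universal vertices. To build the core, start with the disjoint edges $x_ey_e$ and add $Z$ as universal vertices. For $j=m,\dots,1$, take the disjoint union with $A_j$ and then add $W_j$ as universal vertices. Finally add $U$.

**The ears.** We add pairwise nonadjacent vertices, called *ears*. The neighbourhood of each ear is a clique of the core.

* For each cell $e$, add six ears of degree two, shown as $\circ$, to form two paths called *wires*:
$$a_e\circ u_e\circ u'_e\circ x_e,\qquad b_e\circ v_e\circ v'_e\circ y_e .$$
* For each cell $e$, add an ear $s_e$ adjacent to $x_e,y_e,w_e,u'_e,v'_e$.
* For each $j$, add an ear $r_j$ adjacent to $w_{(j,+)}$, to $w_{(j+1,-)}$ and to all of $U'$. Here $m+1$ is read as $1$.

Call the resulting graph $G_0$. It has $33m+q$ vertices, and $|U|=8m$.

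**Lemma 4.** $(G_0,Z)$ has gap $m$.

*Proof.* We first construct the required cycles.

Suppose $Z'=\emptyset$. The two wires of a cell $e$, together with $x_es_ey_e$, form an $a_e$–$b_e$ path. For each $j$, concatenate these paths over the cells $e_1,\dots,e_p$ owned by $j$, using the edges $b_{e_i}a_{e_{i+1}}$. Put $w_{(j,-)}$ at the start and $w_{(j,+)}$ at the end. The ears $r_j$ join the $m$ resulting paths into a Hamiltonian cycle of $G_0-Z$.

Suppose $|Z'|\ge m$. For each cell $e$, follow $w_es_ex_e$, the wire to $a_e$, the edge $a_eb_e$, and the wire to $y_e$. The ears $r_j$ join these $2m$ paths in pairs. This gives $m$ disjoint paths that cover $G_0-Z$ and whose ends are adjacent to all of $Z$. Split the clique $Z'$ into $m$ nonempty paths, and use them to join those $m$ paths into one cycle.

Conversely, let $D$ be a Hamiltonian cycle of $G_0-(Z\setminus Z')$. The ears of degree two force every wire into $D$, so $D$ uses no other edge at $U$. Therefore each $r_j$ is joined in $D$ to its two neighbours in $W$, and each $s_e$ is joined to two of $x_e,y_e,w_e$.

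Each of $a_e,b_e,x_e,y_e$ has one edge of $D$ on a wire, and each $w_e$ has one edge of $D$ to some $r_j$. Call the other edge of $D$ at such a vertex its *free edge*.

The free edges at $A_j$ stay inside $A_j$ or go to $W_1\cup\dots\cup W_j$. An even number of them leave $A_j$, since $|A_j|$ is even. Put $\delta_j=1$ if none leaves, and $\delta_j=0$ otherwise. Set $\delta_{m+1}=\delta_1$.

If $\delta_{\gamma(e)}=1$, the free edges form the unique perfect matching of $A_{\gamma(e)}$, so $a_eb_e\in E(D)$. Then $D$ cannot contain $x_es_ey_e$, since this path, the two wires of $e$ and $a_eb_e$ would form a shorter cycle. Thus
$$\delta_{\gamma(e)}=1\ \Longrightarrow\ s_ew_e\in E(D).\tag{1}$$

Fix $l\in\{1,\dots,m\}$. Each of the $2l$ vertices of $W_1\cup\dots\cup W_l$ has one free edge. Counting those that go to $A_1,\dots,A_l$ and those forced by (1), we get
$$
\begin{aligned}
2l&\ge\sum_{j\le l}2(1-\delta_j)+\sum_{j\le l}\delta_{\gamma(j,+)}+\sum_{j\le l}\delta_{\gamma(j,-)}\\
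&=2l-2\sum_{j\le l}\delta_j+\sum_{j=2}^{l+1}\delta_j+\Big(\delta_1+\sum_{j=1}^{l-1}\delta_j\Big)\\
&=2l+\delta_{l+1}-\delta_l .
\end{aligned}
$$
Hence $\delta_1\ge\delta_2\ge\dots\ge\delta_m\ge\delta_1$, and all the $\delta_j$ are equal.

Suppose they all equal $0$. Then all $2m$ free edges at $W$ go to switches, so $D$ contains $x_es_ey_e$ for every $e$. No neighbour of $Z$ outside $Z$ has an edge left for $Z'$. Hence $Z'=\emptyset$.

Suppose they all equal $1$. By (1), each $s_e$ is joined in $D$ to $w_e$ and to exactly one of $x_e,y_e$. The free edge of the other one must go to $Z'$, because all its neighbours outside $Z$ already have both their edges. So $2m$ edges of $D$ enter $Z'$, and $|Z'|\ge m$. ∎

Let $G_0^+$ be obtained from $G_0$ by attaching a pendant vertex $p_u$ to each $u\in U$. We count these vertices as ears too.

**Lemma 5.** $G_0^+$ is $P_6$-free, 4-fan-free and strongly chordal.

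*Proof.* Ears are simplicial, so they cannot be inner vertices of induced paths. Since the core is $P_4$-free, there is no induced $P_6$. For the same reason, both ends of every induced $P_5$ are ears.

We claim that for each core vertex $g$, the neighbourhoods of all ears adjacent to $g$ lie in a single clique. For $g\in\{a_e,u_e\}$ take $U\cup\{a_e\}$. For $g\in\{b_e,v_e\}$ take $U\cup\{b_e\}$. For $g\in\{x_e,y_e,w_e,u'_e,v'_e\}$ take $U\cup W\cup\{x_e,y_e\}$. Vertices of $Z$ are adjacent to no ears.

If $N(g)$ contained an induced $P_5$, its ends would be ears, and the claim would make its second and fourth vertices adjacent. This is impossible. The neighbourhood of an ear is a clique, so $G_0^+$ is 4-fan-free.

For strong chordality, delete the vertices in the following order. Neighbourhoods refer to the current graph. In steps 2–4, the second wire of each cell is treated like the first.

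1. Delete the pendant vertices.
2. Delete the ears between $a_e$ and $u_e$. Here $N[a_e]\subseteq N[u_e]$.
3. Delete the ears between $u_e$ and $u'_e$. Now $N[u_e]\subseteq N[u'_e]$.
4. Delete the ears between $u'_e$ and $x_e$. Here $N[x_e]\subseteq N[u'_e]$.
5. Delete the ears $s_e$. Now $N[x_e]=N[y_e]\subseteq N[w_e]\subseteq N[u'_e]=N[v'_e]$.
6. Delete the ears $r_j$. The two neighbours of $r_j$ in $W$ are adjacent to no other remaining ear, so their closed neighbourhoods are nested. Both lie in the common closed neighbourhood of the vertices of $U'$.

Each vertex is simple when deleted. What remains is the core, which is strongly chordal. ∎

## 3. Proof of Theorem 1

Put $m=t+1$.

Let $L$ be a nonempty strongly chordal graph, and let $\kappa-1$ be the least number of vertex-disjoint paths covering $L$. Form $G(L)$ from $G_0$ as follows. Replace each $u\in U$ by a clique $Y_u$ of $\kappa$ true twins, and add a copy $L_u$ of $L$ completely joined to $Y_u$. Equivalently, in $G_0^+$ substitute $K_\kappa$ for each $u\in U$ and $L$ for each $p_u$.

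**Lemma 6.** $G(L)$ is $\kappa$-connected and strongly chordal, and $(G(L),Z)$ has gap $m$. If $L$ is $P_5$-free, then $G(L)$ is $P_6$-free and 4-fan-free.

*Proof.* The union of the sets $Y_u$ is a clique, and every other vertex is adjacent to all of some $Y_u$. So every cutset contains some $Y_u$, and $G(L)$ is $\kappa$-connected.

Delete each $L_u$ in a simple elimination order of $L$. Each vertex is simple when deleted, because the vertices of $Y_u$ share a closed neighbourhood containing all that remains of $Y_u\cup L_u$. We are left with $G_0$ with true twins added. So $G(L)$ is strongly chordal.

Fix $Z'\subseteq Z$. In a Hamiltonian cycle of $G_0-(Z\setminus Z')$, replace each $u\in U$ by a path that alternates between the $\kappa$ vertices of $Y_u$ and $\kappa-1$ paths covering $L_u$. This gives a Hamiltonian cycle of $G(L)-(Z\setminus Z')$.

Conversely, a Hamiltonian cycle of the latter graph has at least $2\kappa-2$ edges between $L_u$ and $Y_u$. So at most two of its edges leave $Y_u\cup L_u$, and it traverses this set as a single path. Contracting these paths gives a Hamiltonian cycle of $G_0-(Z\setminus Z')$. By Lemma 4, the gap is $m$.

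Now let $L$ be $P_5$-free. For $r\ge4$ the path $P_r$ has no nontrivial module, so the class of $P_r$-free graphs is closed under substitution. By Lemma 5, $G(L)$ is $P_6$-free.

The neighbourhood of a vertex of $L_u$ lies in $Y_u\cup L_u$, which induces a $P_5$-free graph. Every other neighbourhood arises from a neighbourhood in $G_0^+$ by substituting cliques and copies of $L$, and possibly adding universal vertices. So all neighbourhoods are $P_5$-free, which means that $G(L)$ is 4-fan-free. ∎

**Part (a).** Let $L$ be edgeless on $k-1$ vertices. Then $\kappa=k$, and $G(L)$ has
$$33m+q+8m(2k-2)=(16k+17)m+q$$
vertices. Since $q\ge m$ is arbitrary, Lemma 6 proves (a).

**Part (b).** Fix a cell $e$. Obtain $F$ from $G_0$ by deleting the ear between $u_e$ and $u'_e$ and attaching a pendant vertex to each of $u_e$ and $u'_e$. Then $F$ is an induced subgraph of $G_0^+$. Moreover, $F-(Z\setminus Z')$ has a Hamiltonian path if and only if $G_0-(Z\setminus Z')$ is Hamiltonian.

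Add $k-1$ isolated vertices to $F$, and then add $k$ universal vertices. The resulting graph $G$ is $k$-connected, $P_6$-free and strongly chordal, and has order $33m+q+2k$.

Deleting the universal vertices from a Hamiltonian cycle leaves at most $k$ paths, of which $k-1$ are the added isolated vertices. It follows that $G-(Z\setminus Z')$ is Hamiltonian exactly when $F-(Z\setminus Z')$ has a Hamiltonian path. So $(G,Z)$ has gap $m$, which proves (b).

**Part (c).** Put $N=33m+1$. Suppose that $\rho>0$, that $\kappa\ge\rho(N+1)$, and that
$$c(L-S)\le\min\{\alpha,\ 1+|S|/\rho\}\quad\text{for all }S\subseteq V(L).\tag{2}$$

Let $S$ be a cutset of $G(L)$. The set $I=\{u:Y_u\subseteq S\}$ is nonempty. Put $c_u=c(L_u-S)$.

Each component of $G(L)-S$ either lies in some $L_u$ with $u\in I$, or contains a vertex outside all the copies of $L$. The vertices outside the copies are covered by $N$ cliques, so there are at most $N$ components of the second kind. Hence
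$$c(G(L)-S)\le\sum_{u\in I}(c_u+N),\qquad |S|\ge\sum_{u\in I}\big(\kappa+\rho(c_u-1)\big).$$
Comparing term by term shows that, for every $q$, the toughness of $G(L)$ is at least
$$\rho+\frac{\kappa-\rho(N+1)}{\alpha+N}.\tag{3}$$

*First choice of $L$.* Let $L$ be $K_h$ with a pendant vertex attached to each vertex. It is strongly chordal and $P_5$-free. It satisfies (2) with $\alpha=h$ and $\rho=1$. A path contains at most two pendant vertices, so $\kappa>h/2$. For large $h$ we have $\kappa\ge k$, and (3) exceeds $3/2-\varepsilon$.

*Second choice of $L$.* Let $M$ consist of a path $d_1d_2d_3d_4$, a vertex $g$ adjacent to all four $d_i$, and a vertex $g'$ adjacent to $g,d_2,d_3$. Let $L$ consist of $h$ copies of $M$, with all copies of $g$ and $g'$ made into one clique. Deleting $d_1,d_4,d_2,d_3$ in each copy shows that $L$ is strongly chordal.

In any cover of $L$ by disjoint paths, each copy of $M$ contains an end of a path. Otherwise the cover contains $d_2d_1gd_4d_3$. The remaining edges at $d_2$ and $d_3$ then close a cycle, either directly or through $g'$. Thus $\kappa>h/2$.

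Consider the components of $L-S$ that avoid the large clique. A copy of $M$ contains at most two of them. If it contains one, then $S$ contains $g$ and another vertex of that copy. If it contains two, then $S$ contains $g$ and at least two other vertices of that copy. So (2) holds with $\alpha=2h+1$ and $\rho=3/2$. For large $h$ we have $\kappa\ge k$, and (3) exceeds $7/4-\varepsilon$.

In both cases, Lemma 6 applies, and varying $q$ gives every sufficiently large order. ∎

## 4. Proof of Theorem 3

Let $G$ be a connected chordal graph. It has a *clique tree* $T$, whose nodes are the maximal cliques of $G$. We use the following standard facts (see [2]).

* For each nonempty connected vertex set $A$, the nodes meeting $A$ form a subtree $T_A$.
* For an edge $f$ of $T$, let $\sigma(f)$ be the intersection of its two ends. This is a clique, and $v\in\sigma(f)$ if and only if $f$ is an edge of $T_{\{v\}}$.
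* The sets $\sigma(f)$ are exactly the minimal separators of $G$. These are the sets $S$ for which $G-S$ has at least two components with neighbourhood $S$.

Suppose $A_1,\dots,A_d$ are disjoint connected sets with no edges between them. Their subtrees are disjoint, so they can be grown until they partition the nodes of $T$. Thus there are $d-1$ edges of $T$ whose deletion leaves $d$ subtrees, each containing exactly one $T_{A_i}$. We say that these edges *separate* $A_1,\dots,A_d$.

**Lemma 7.** Let $C$ be a non-extendable cycle of $G$, and let $x\in V(C)$ have a neighbour outside $C$. Then there are an edge $f$ of $T$ and a vertex $z\notin V(C)$ such that $x\in\sigma(f)\subseteq V(C)$ and $z$ is adjacent to all of $\sigma(f)$.

*Proof.* Let $Q$ be a component of $G-V(C)$ with $x\in N(Q)$. Every clique $K\subseteq N(Q)$ has a common neighbour in $Q$. Indeed, $T_Q$ and the subtrees $T_{\{v\}}$ for $v\in K$ meet pairwise, so they share a node by the Helly property.

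Since $C$ is not extendable, $N(Q)$ therefore contains no two consecutive vertices of $C$. So the successor of $x$ on $C$ lies in a component $D$ of $G-N[Q]$, and
$$x\in N(D)\subseteq N(Q)\subseteq V(C).$$
In $G-N(D)$, both $D$ and the component containing $Q$ have neighbourhood $N(D)$. Hence $N(D)=\sigma(f)$ for some $f$. This clique has a common neighbour $z\in Q$. ∎

*Remark.* The set $N(Q)$ is a cutset with no two vertices consecutive on $C$. So $|V(C)|\ge2k$ when $G$ is $k$-connected. This gives the bound $n\ge2k+t+1$ stated in the introduction.

Put $\lambda=2\tau+4$ and $\beta=3\tau+4$.

**Lemma 8.** Let $C$ be a cycle of $G$, let $B\subseteq V(C)$, and let $z\notin V(C)$. Assume that

1. $|Y|\ge\lambda\big(c(G[B\setminus Y])-1\big)$ for every $Y\subseteq B$;
2. $N(B)\cap V(C)$ is the union of two cliques $K_1,K_2$, possibly empty;
3. $z$ is adjacent to all of a clique $K\subseteq B$ with $|K|\ge\beta$.

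Then $G$ has a cycle with vertex set $V(C)\cup\{z\}$.

*Proof.* We may take $K_1$ and $K_2$ disjoint. Orient $C$, and write $x^+$ for the successor of $x$.

Suppose first that no edge of $C$ lies inside $B$. Among three vertices of $K$, two, say $x$ and $y$, have their successors in the same $K_i$. Replacing $xx^+$ and $yy^+$ by $xz$, $zy$ and $x^+y^+$ gives the required cycle. So assume that some edge of $C$ lies inside $B$.

*Step 1: reduce the number of visits to $B$.* Call the maximal subpaths of $C$ inside $B$ *segments*. Fix a segment $P$ with distinct ends. If $B=V(C)$, let $P$ be $C$ minus an edge, regarded as the only segment.

While at least three segments other than $P$ remain, orient the current cycle and do one of the following.

* If one of these segments has both its cycle neighbours in the same $K_i$, delete it and join those two neighbours.
* Otherwise, two of these segments are entered from the same clique, say from $a,a'\in K_1$, and are left towards the other, say to $b,b'\in K_2$. Delete both segments and add the edges $aa'$ and $bb'$.

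Each operation yields a single cycle and leaves the remaining segments and their cycle neighbours unchanged.

At the end, at most two segments other than $P$ remain. Replace each of them by a shortest path between its ends within its own vertex set. Let $R$ be the union of the vertex sets of these induced paths. Every clique contains at most four vertices of $R$. We now have a cycle that contains $P$ and has vertex set
$$(V(C)\setminus B)\cup R\cup V(P).$$

It suffices to show that $J=G[(B\setminus R)\cup\{z\}]$ is $\tau$-tough. For then $J$ has a Hamiltonian path between the ends of $P$, and we can substitute it for $P$.

*Step 2: the effect of deleting $R$.* We claim that for every $Y\subseteq B\setminus R$,
$$|Y|\ge2\tau(d-1),\qquad\text{where } d=c\big(G[B\setminus(R\cup Y)]\big).\tag{4}$$
We may assume $d\ge2$. Choose $d-1$ edges of $T$ that separate the $d$ components. Let $Y'$ be the set of vertices of $B$ that lie in $\sigma(f)$ for one of these edges $f$.

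Then $Y'\subseteq R\cup Y$, and so $|Y'|\le|Y|+4(d-1)$. Also $G[B\setminus Y']$ has at least $d$ components. Assumption 1 gives $|Y|+4(d-1)\ge\lambda(d-1)$, which is (4).

*Step 3: $J$ is $\tau$-tough.* Let $Y$ be a cutset of $J$, and put $d=c(J-Y)\ge2$.

If $\{z\}$ is not a component of $J-Y$, then $J-(Y\cup\{z\})$ has at least $d$ components. By (4), $|Y|\ge2\tau(d-1)\ge\tau d$.

If $\{z\}$ is a component, then $K\setminus R\subseteq Y$, so $|Y|\ge3\tau$. This settles the case $d\le3$. For $d\ge4$, (4) gives $|Y|\ge2\tau(d-2)\ge\tau d$. ∎

**Proof of Theorem 3.** Let $C$ be a non-Hamiltonian, non-extendable cycle of a connected chordal graph $G$. We find a cutset showing that $G$ is not $(4\lambda+\beta)$-tough. Since $4\lambda+\beta=11\tau+20$, this proves the theorem.

*Decomposing $V(C)$.* Let $H=G[V(C)]$. Choose $X\subseteq V(C)$ to maximize $\lambda\,c(H-X)-|X|$, and put $c=c(H-X)$. Maximality has three consequences.

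* Comparison with the empty set gives $c\ge1$ and $|X|\le\lambda(c-1)$.
* Comparison with $X\cup Y$ shows that every component $B$ of $H-X$ satisfies assumption 1 of Lemma 8.
* Comparison with $X\setminus\{x\}$ shows that every $x\in X$ has neighbours in at least two components of $H-X$.

Choose $c-1$ edges of $T$ that separate the components of $H-X$. Contracting all other edges of $T$ gives a tree with one node for each component. Call a component *good* if its node has degree at most two. More than $c/2$ components are good.

Let $B$ be good, and let $x\in N(B)\cap V(C)$. Then $x\in X$, so $x$ also has a neighbour in another component. Hence $T_{\{x\}}$ contains one of the at most two separating edges at the node of $B$. Thus $N(B)\cap V(C)$ is covered by two cliques, and $B$ satisfies assumption 2 of Lemma 8.

*Marking edges of $T$.* Root $T$ at a node containing a vertex outside $C$. For each good $B$ we find an edge $f_B$ of $T$ such that
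$$\text{the lower end of }f_B\text{ meets }B,\qquad\sigma(f_B)\subseteq X\cup B,\qquad|\sigma(f_B)\cap B|<\beta.\tag{5}$$

If $B$ has no neighbour outside $C$, then $T_B$ does not contain the root. Let $f_B$ join the top node of $T_B$ to its parent. Then $\sigma(f_B)\subseteq N(B)\subseteq X$, and (5) holds.

Otherwise, apply Lemma 7 to a vertex $x\in B$ with a neighbour outside $C$, and let $f_B$ be the edge obtained. Both its ends contain $x$. The set $\sigma(f_B)$ is a clique of $H$ containing $x$, so it lies in $X\cup B$. If $|\sigma(f_B)\cap B|\ge\beta$, then Lemma 8 would extend $C$. So (5) holds again.

Call the edges $f_B$ *marked*. They are distinct, because a clique meets at most one component of $H-X$.

*The cutset.* The *depth* of a marked edge is the number of marked edges above it on the path to the root. Split the marked edges by the parity of their depth. Let $\mathcal M$ be a largest of the two classes, and put $r=|\mathcal M|$, so that $r>c/4$. Let $S=\bigcup_{f\in\mathcal M}\sigma(f)$. By (5),
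$$|S|\le|X|+\beta r<(4\lambda+\beta)r.\tag{6}$$

The subtree of each vertex of $G-S$ lies in a single component of $T-\mathcal M$, and adjacent vertices give the same component. For $f\in\mathcal M$, let $T^f$ be the component of $T-\mathcal M$ containing the lower end of $f$. These $r$ components are distinct. We show that each of them has a node containing a vertex outside $S$.

* Suppose no marked edge lies below $f$. The ends of $f$ are distinct maximal cliques, so some vertex belongs to the lower end but not to the upper end. Its subtree lies below $f$ and contains no edge of $\mathcal M$. So this vertex is not in $S$.
* Otherwise, take a marked edge $f_B$ below $f$ with no marked edge between them. By parity, $f_B\notin\mathcal M$, so the lower end of $f_B$ is a node of $T^f$. This node contains a vertex of $B$. By (5), $S$ is disjoint from $B$.

Hence $c(G-S)\ge r$. The set $S$ is a cutset: this is clear for $r\ge2$, and for $r=1$ it is a minimal separator. By (6), $G$ is not $(11\tau+20)$-tough. ∎
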